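\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{Higher Specht bases for all Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restate}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\SYT}{\mathrm{SYT}}
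\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\defn}[1]{\textbf{#1}}

\begin{document}
\maketitle

\begin{abstract}
The higher Specht polynomials of Ariki, Terasoma, and Yamada split the coinvariant ring of $S_n$ into explicit irreducible pieces. They are built from tableaux, and have been extended to the groups $G(r,p,n)$ but not to the exceptional types.

We give one construction that applies to every Weyl group $W$. It is a closed formula for a basis of the group algebra of the weight lattice over its invariants, adapted to the decomposition into irreducibles, and hence for a higher Specht basis of the $K$-theory of the flag variety. Over $\ZZ$ it gives a filtration by Kazhdan--Lusztig cell modules. Taking one homogeneous component of each element gives a higher Specht basis of the classical coinvariant ring of $W$, with degrees read from an explicit determinant. We also obtain higher Specht bases for Stanley--Reisner analogues of the rings $R_{n,k}$, for all finite Coxeter groups.
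\end{abstract}

\section{Introduction and Background}

Chevalley \cite{Chevalley} proved that the coinvariant ring of a finite reflection group $W$ carries the regular representation. Each irreducible $E$ therefore occurs $\dim E$ times, and one would like to write these copies down. We use the following definition, adapted from \cite{GR,Gillespie}.

\begin{definition}
Fix a basis of each irreducible representation of $W$. A \defn{higher Specht basis} of a $W$-module is a basis that is partitioned into blocks, each spanning an irreducible submodule on which $W$ acts by the same matrices as it does on the fixed basis.
\end{definition}

\subsection{Higher Specht polynomials for the symmetric group}

Let $R_n=\QQ[x_1,\dots,x_n]/(e_1,\dots,e_n)$. For standard Young tableaux $S,T$ of the same shape, Ariki, Terasoma, and Yamada \cite{ATY} apply the Young symmetrizer of $T$ to a monomial whose exponents are the cocharge labels of $S$. The resulting polynomials $F_T^S$ form a higher Specht basis of $R_n$.

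The construction was extended to $G(r,1,n)$ in \cite{ATY} and to $G(r,p,n)$ by Morita and Yamada \cite{MY}. Gillespie and Rhoades \cite{GR} found higher Specht bases for the generalized coinvariant rings $R_{n,k}$ and for two-row Garsia--Procesi modules. Later work treats further quotients in type $A$ \cite{Gillespie,CH,CGH}. All of it relies on tableaux, and we know of no version for $F_4$, $E_6$, $E_7$ or $E_8$.

One feature of $F_T^S$ can be stated without tableaux. Its monomials lie in a single $S_n$-orbit, with sorted exponent vector
$$\sum_{d\text{ a descent of }S}(1^{n-d},0^{d}).$$
This is a sum of distinct fundamental weights of $\mathrm{GL}_n$. So we regard the $x_i$ as characters of a torus, and look for the general construction in the group algebra of the weight lattice.

\subsection{The rings $K_W$ and $R_W$}

Let $W$ be the Weyl group of a reduced crystallographic root system, with simple reflections $s_1,\dots,s_r$, fundamental weights $\omega_1,\dots,\omega_r$, and weight lattice $P$. Put $V=P\otimes\QQ$ and $[r]=\{1,\dots,r\}$. For $J\subseteq[r]$ let
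$$\omega_J=\sum_{j\in J}\omega_j,\qquad W_J=\langle s_j:j\in J\rangle,\qquad W(J)=\langle s_i:i\notin J\rangle .$$
Write $P^+$ for the dominant weights. If $\lambda=\sum c_i\omega_i\in P^+$ and $\supp(\lambda)=\{i:c_i\neq0\}$, then the stabilizer $W_\lambda$ is $W(\supp\lambda)$. The irreducible representations of $W$ over $\QQ$ are absolutely irreducible and self-dual.

The group algebra $\QQ[P]$ has basis $\{e^\lambda\}$. For $f\in\QQ[P]$ let $f(1)$ be the sum of the coefficients. The \defn{multiplicative} and \defn{classical coinvariant rings} are
$$K_W=\QQ[P]/\big(f-f(1):f\in\QQ[P]^W\big),\qquad R_W=\Sym(V)/\big(\Sym(V)^W_+\big).$$
They are the rational $K$-theory and cohomology rings of the flag variety.

Steinberg \cite{Steinberg} gave a monomial basis of $\ZZ[P]$ over $\ZZ[P]^W$, and Garsia and Stanton \cite{GS} related it to the Coxeter complex. That basis does not respect the decomposition into irreducibles. Debus and Metzlaff \cite{DM} recently asked how to find bases in the multiplicative setting that do. Their algorithm takes such a basis of $R_W$ as input. We proceed in the opposite direction.

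\subsection{The rings $R_{W,J,k}$}

The ring $R_{n,k}$ of Haglund, Rhoades, and Shimozono \cite{HRS} is a graded version of the action of $S_n$ on ordered set partitions with $k$ blocks. These are the faces of the Coxeter complex with $k-1$ vertices. The same authors asked for an analogue for other reflection groups. Chan and Rhoades \cite{CR} gave one for $G(r,1,n)$, and Kroes \cite{Kroes} gave Stanley--Reisner forms of those rings. We use the Stanley--Reisner form, which makes sense for every finite Coxeter group.

For such a group, choose generators $\omega_1,\dots,\omega_r$ of the rays of the fundamental chamber. Put $P^+=\bigoplus\NN\omega_i$ and $P=W\cdot P^+$. The \defn{face ring} $A_W$ of the Coxeter complex has $\RR$-basis $\{z^\lambda:\lambda\in P\}$. The product $z^\lambda z^\mu$ is $z^{\lambda+\mu}$ if $\lambda$ and $\mu$ lie in a common closed chamber, and is $0$ otherwise. We grade $A_W$ by $\NN^r$, giving $z^{w(c_1\omega_1+\dots+c_r\omega_r)}$ the degree $(c_1,\dots,c_r)$. Let $\theta_i=\sum_{\lambda\in W\omega_i}z^\lambda$.

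For $J=\{j_1<\dots<j_p\}\subseteq[r]$ and $0\le k\le p$, let $R_{W,J,k}$ be the quotient of $A_W$ by the ideal generated by
\begin{itemize}
\item the $z^\lambda$ whose degree $(c_1,\dots,c_r)$ has $\sum c_i>k$, or has $c_i>0$ for some $i\notin J$, and
\item the $k$ invariants $\theta_{j_{p-k+1}},\dots,\theta_{j_p}$.
\end{itemize}

\subsection{Main results}

Standard tableaux and their descent sets are replaced by the following data.

\begin{definition}\label{def:descent}
Let $E$ be a $W$-module that is free of finite rank over a commutative ring $\Bbbk$. A \defn{descent basis} of $E$ is a basis $\{v_x\}_{x\in X}$, with a subset $D(x)\subseteq[r]$ attached to each $x$, such that for every $i$ the fixed space $E^{s_i}$ is spanned by the $v_x$ with $i\notin D(x)$. We write $\des(x)=|D(x)|$, and $\{v_x^*\}$ for the dual basis.
\end{definition}

In characteristic zero every representation has a descent basis. It can be obtained from products of symmetrizers and antisymmetrizers, or from a $W$-graph (Section \ref{sec:descent}). The vector $v_x$ is fixed by the stabilizer $W(D(x))$ of $\omega_{D(x)}$. So for $x,y\in X$ we may define
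\begin{equation}\label{eq:F}
\Phi_x=\sum_{w\in W/W(D(x))}e^{w\omega_{D(x)}}\otimes wv_x,
\qquad
F_y^x=\sum_{w\in W/W(D(x))}\langle v_y^*,wv_x\rangle\,e^{w\omega_{D(x)}} .
\end{equation}

\begin{theorem}\label{thm:K}
Let $W$ be a Weyl group.
\begin{enumerate}
\item Over any commutative ring $\Bbbk$, if $E$ has a descent basis, then $(\Bbbk[P]\otimes E)^W$ is a free $\Bbbk[P]^W$-module with basis $\{\Phi_x\}_{x\in X}$.
\item Choose a descent basis of each irreducible $\QQ W$-module, and let $\BBB_W$ be the set of all the resulting $F_y^x$. Then $\BBB_W$ is a basis of $\QQ[P]$ over $\QQ[P]^W$, and it descends to a higher Specht basis of $K_W$.
\end{enumerate}
\end{theorem}

The Newton polytopes of the $\Phi_x$ are as small as those of any basis can be (Proposition \ref{prop:minimal}). Over the integers one cannot expect a direct sum of irreducibles, but there is a filtration.

\begin{theorem}\label{thm:cells}
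The ring $\ZZ[P]$ has a filtration by $\ZZ[P]^W[W]$-submodules with successive quotients $\ZZ[P]^W\otimes[\Gamma]$. Here $\Gamma$ runs once through the Kazhdan--Lusztig left cells of $W$, and $[\Gamma]$ is the cell module over $\ZZ$.
\end{theorem}

We next pass to polynomials. Let $\rho=\omega_{[r]}$ and $\Delta(u)=\prod_{\alpha>0}\langle u,\alpha^\vee\rangle$ for $u\in V$. For an irreducible $E$ with a descent basis, set
\begin{equation}\label{eq:det}
p_x(t)=\sum_{w\in W/W(D(x))}\Delta\big(\rho+t\,w\omega_{D(x)}\big)\,wv_x\in E[t],
\qquad
\mathcal D_E=\det\big(\langle v_y^*,p_x(t_x)\rangle\big)_{x,y\in X}.
\end{equation}
The determinant $\mathcal D_E$ is a polynomial in variables $t_x$, one for each $x\in X$.

\begin{theorem}\label{thm:R}
Let $W$ be a Weyl group. For every irreducible $E$ we have $\mathcal D_E(1,\dots,1)\ne0$. For each $E$, choose a monomial $\prod_x t_x^{m(x)}$ that occurs in $\mathcal D_E$, for instance the lexicographically first. Then the homogeneous polynomials
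$$H_y^x=\sum_{w\in W/W(D(x))}\langle v_y^*,wv_x\rangle\,\big(w\omega_{D(x)}\big)^{m(x)}\in\Sym(V)$$
descend to a higher Specht basis of $R_W$. In particular, $\sum_{x\in X}q^{m(x)}$ is the graded multiplicity of $E$ in $R_W$.
\end{theorem}

Our last result is the analogue, for all finite Coxeter groups, of the basis of $R_{n,k}$ in \cite{GR}. Here $F_y^x$ is defined by \eqref{eq:F} with $z$ in place of $e$, using the irreducible $\RR W$-modules.

\begin{theorem}\label{thm:Rk}
Let $W$ be a finite Coxeter group. The elements
$$F_y^x\cdot\theta_{j_1}^{i_1}\cdots\theta_{j_{p-k}}^{i_{p-k}},\qquad D(x)\subseteq J,\quad i_1+\dots+i_{p-k}\le k-\des(x),$$
descend to a higher Specht basis of $R_{W,J,k}$. As an ungraded $W$-module, $R_{W,J,k}$ is the permutation representation on the faces of the Coxeter complex that have $k$ vertices, all with types in $J$.
\end{theorem}

The proofs are short, and their ingredients are classical. The leading term argument is the one behind the bases of Steinberg and Garsia--Stanton, and the decomposition in Section \ref{sec:descent} is Solomon's \cite{Solomon}. Bases over the invariants that are indexed through Kazhdan--Lusztig theory go back to Lusztig \cite{Lusztig}, and Blasiak \cite{Blasiak} used cells to decompose $R_n$. The new step is to apply these tools to one irreducible at a time. This gives the formula \eqref{eq:F} and, through the Chern character, Theorem \ref{thm:R}.

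The results fall short of a full analogue of \cite{ATY} in two ways. First, Theorem \ref{thm:R} produces the degrees $m(x)$ from a determinant, and we have no closed combinatorial rule for them in general. Example \ref{ex:B2} shows that no rule can depend on $D(x)$ alone. Second, $R_{W,J,k}$ is a quotient of the face ring, not of $\Sym(V)$.

\subsection{Outline}

Section \ref{sec:descent} constructs descent bases. Theorems \ref{thm:K} and \ref{thm:cells} are proved in Section \ref{sec:K}, Theorem \ref{thm:R} in Section \ref{sec:R}, and Theorem \ref{thm:Rk} in Section \ref{sec:Rk}.

\section{Descent bases}\label{sec:descent}

In this section $W$ is any finite Coxeter group. Intersecting the fixed spaces in Definition \ref{def:descent} shows that a descent basis satisfies
\begin{equation}\label{eq:fixed}
E^{W(J)}=\mathrm{span}\{v_x:D(x)\subseteq J\}\qquad\text{for all }J\subseteq[r].
\end{equation}

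The role of the Young symmetrizer is played by the product $b_Ja_J$, where
$$b_J=\sum_{w\in W(J)}w,\qquad a_J=\sum_{w\in W_J}\sgn(w)\,w .$$
The next statement is a form of Solomon's decomposition \cite{Solomon}. We include a proof.

\begin{proposition}\label{prop:Solomon}
Let $E$ be a finite-dimensional $W$-module over a field of characteristic zero, and put $E_J=b_Ja_JE$. Then $E^{W(J)}=\bigoplus_{I\subseteq J}E_I$ for every $J$. Hence a union of bases of the spaces $E_J$ is a descent basis of $E$, where $D(x)=J$ for $v_x\in E_J$.
\end{proposition}

\begin{proof}
We first treat the left regular module $\QQ W$. For $w\in W$ let $L(w)=\{i:s_iw<w\}$, and set
$$u_w=\sum_{g\in W_{L(w)}}gw,\qquad D(w)=[r]\setminus L(w).$$
The element $w$ is the longest in its coset $W_{L(w)}w$, so the $u_w$ form a basis. The $|W|/2$ elements $u_w$ with $i\in L(w)$ are fixed by $s_i$, and the fixed space of $s_i$ has dimension $|W|/2$. So $\{u_w\}$ is a descent basis. By \eqref{eq:fixed}, the space $U_J=b_J\QQ W$ is spanned by the $u_w$ with $D(w)\subseteq J$.

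Give $\QQ W$ the inner product for which $W$ is orthonormal, and let $\{u_w'\}$ be the basis dual to $\{u_w\}$. The $(-1)$-eigenspace of $s_i$ is the orthogonal complement of its fixed space, so it is spanned by the $u'_w$ with $i\in D(w)$. Therefore $a_J\QQ W$ is spanned by the $u_w'$ with $D(w)\supseteq J$.

The operator $b_J$ is self-adjoint and acts on $U_J$ as the scalar $|W(J)|$. So for $D(g)\subseteq J$ we have
$$\langle b_Ju'_w,u_g\rangle=|W(J)|\,\delta_{w,g}.$$
Thus $b_Ju_w'=0$ when $D(w)\supsetneq J$. The vectors $b_Ju'_w$ with $D(w)=J$ form a basis of the orthogonal complement, in $U_J$, of $\sum_{I\subsetneq J}U_I$.

It follows that $b_Ja_J\QQ W$ has dimension $\#\{w:D(w)=J\}$. By induction on $|J|$, the spaces $b_Ia_I\QQ W$ with $I\subseteq J$ span $U_J$. Comparing dimensions gives
$$b_J\QQ W=\bigoplus_{I\subseteq J}b_Ia_I\QQ W .$$
This is a decomposition into right ideals. Tensoring it with $E$ over $\QQ W$ gives the first claim. The cases $J=[r]$ and $J=[r]\setminus\{i\}$ give the second.
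\end{proof}

\begin{example}
Let $E$ be the $S_n$-irreducible of shape $\lambda$. By Young's rule, $\dim E^{W(J)}$ counts the standard tableaux of shape $\lambda$ with descent set contained in $J$. By inclusion--exclusion, $\dim E_J$ counts those with descent set exactly $J$. So a descent basis can be indexed by $\SYT(\lambda)$, with the usual descent sets.
\end{example}

\begin{example}\label{ex:reflection}
The fundamental weights form a descent basis of $V$, with $D(i)=\{i\}$. More generally, the wedges $\bigwedge_{i\in I}\omega_i$ with $|I|=k$ form a descent basis of $\bigwedge^kV$, with $D(I)=I$.
\end{example}

\begin{example}
A $W$-graph \cite{KL} gives a descent basis directly. At $q=1$, the basis dual to the vertices satisfies
$$s_iv_x=v_x\quad(i\notin D(x)),\qquad s_iv_x\in-v_x+\mathrm{span}\{v_y:i\notin D(y)\}\quad(i\in D(x)),$$
where $D(x)$ is the label of the vertex $x$. This is a descent basis over any ring that contains the edge weights and in which $2$ is not a zero divisor.
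\end{example}

\section{Higher Specht bases for $K_W$}\label{sec:K}

Let $W$ be a Weyl group. We order $P$ by dominance, so that $\kappa\le\lambda$ when $\lambda-\kappa$ is a sum of positive roots. Only finitely many dominant weights lie below a given one. If $\lambda$ is dominant then $w\lambda\le\lambda$ for all $w$. So for dominant $\lambda,\mu$ and $u,w\in W$,
\begin{equation}\label{eq:lead}
u\mu+w\lambda\le\mu+\lambda,\quad\text{with equality only if }u\mu=\mu\text{ and }w\lambda=\lambda .
\end{equation}
The orbit sums $m_\mu=\sum_{\nu\in W\mu}e^\nu$, for $\mu\in P^+$, form a $\Bbbk$-basis of $\Bbbk[P]^W$.

\subsection{Freeness of the modules of covariants}

Suppose $E$ has a descent basis. For $\lambda\in P^+$ with $D(x)\subseteq\supp(\lambda)$, put
$$\Phi_{x,\lambda}=\sum_{w\in W/W_\lambda}e^{w\lambda}\otimes wv_x .$$

\begin{lemma}\label{lem:basis}
The elements $\Phi_{x,\mu+\omega_{D(x)}}$, for $x\in X$ and $\mu\in P^+$, form a $\Bbbk$-basis of $(\Bbbk[P]\otimes E)^W$. Moreover,
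\begin{equation}\label{eq:triangular}
m_\mu\Phi_x\in\Phi_{x,\mu+\omega_{D(x)}}+\mathrm{span}\{\Phi_{y,\kappa}:\kappa<\mu+\omega_{D(x)}\}.
\end{equation}
\end{lemma}

\begin{proof}
An invariant element of $\Bbbk[P]\otimes E$ is determined by its coefficients at the dominant weights. The coefficient at $\lambda$ can be any vector of $E^{W_\lambda}$. By \eqref{eq:fixed}, the $\Phi_{x,\lambda}$ with $D(x)\subseteq\supp(\lambda)$ therefore form a basis. The condition $D(x)\subseteq\supp(\lambda)$ says exactly that $\lambda-\omega_{D(x)}$ is dominant. This proves the first claim.

The element $m_\mu\Phi_x$ is invariant. By \eqref{eq:lead}, all of its weights are at most $\mu+\omega_{D(x)}$, and its coefficient at that weight is $v_x$. This gives \eqref{eq:triangular}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
By Lemma \ref{lem:basis}, the products $m_\mu\Phi_x$ are unitriangular with respect to a $\Bbbk$-basis of $(\Bbbk[P]\otimes E)^W$. Each index has only finitely many below it, so these products form a $\Bbbk$-basis too. This is part 1.

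For part 2, the irreducibles are absolutely irreducible over $\QQ$. So contraction gives an isomorphism of $\QQ[P]^W[W]$-modules
\begin{equation}\label{eq:isotypic}
\bigoplus_E\,(\QQ[P]\otimes E)^W\otimes E^*\longrightarrow\QQ[P],
\end{equation}
where $W$ acts on the left side through the factors $E^*$. It sends $\Phi_x\otimes v_y^*$ to $F_y^x$. By part 1, $\BBB_W$ is a basis over $\QQ[P]^W$. For fixed $x$, the group acts on $\{F_y^x\}_y$ by the same matrices as on $\{v_y^*\}_y$. Tensoring with $\QQ$ along $f\mapsto f(1)$ gives the statement for $K_W$.
\end{proof}

\begin{example}
In type $G_2$, the orbits of $\omega_1$ and $\omega_2$ are the short roots and the long roots. For $E=V$, the theorem says that
$$\sum_{\alpha\text{ short}}e^\alpha\otimes\alpha\qquad\text{and}\qquad\sum_{\alpha\text{ long}}e^\alpha\otimes\alpha$$
freely generate the module of covariants.
\end{example}

\begin{remark}
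The proof applies without change to $\QQ[x_1,\dots,x_n]$. Replace $P$ by $\NN^n$, take $\omega_i=(1^i,0^{n-i})$ for $i\le n$, and let $P^+$ be the set of partitions with at most $n$ parts. Then $F_y^x$ is a homogeneous polynomial of degree $\sum_{i\in D(x)}i$. We obtain a higher Specht basis of $R_n$ graded by the major index, whose blocks use the same orbits of monomials as those of \cite{ATY}.
\end{remark}

The \defn{Newton polytope} of an element of $\QQ[P]\otimes E$ is the convex hull of the weights occurring in it.

\begin{proposition}\label{prop:minimal}
Every basis of $(\QQ[P]\otimes E)^W$ over $\QQ[P]^W$ can be indexed as $\{\Psi_x\}_{x\in X}$ so that the Newton polytope of $\Psi_x$ contains that of $\Phi_x$ for all $x$.
\end{proposition}

\begin{proof}
The transition matrix to $\{\Phi_x\}$ has nonzero determinant. So we can index the basis in such a way that, for each $x$, some $m_\mu\Phi_x$ occurs in the expansion of $\Psi_x$.

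Among the terms $m_\nu\Phi_y$ of this expansion with $\nu+\omega_{D(y)}\ge\mu+\omega_{D(x)}$, choose one for which $\kappa=\nu+\omega_{D(y)}$ is maximal. By \eqref{eq:triangular}, the coefficient of $e^\kappa$ in $\Psi_x$ is a nontrivial linear combination of basis vectors of $E$. So the Newton polytope of $\Psi_x$ contains $W\kappa$.

Dominant weights are nonnegative combinations of simple roots, so $\kappa-\omega_{D(x)}$ is such a combination. As both weights are dominant, $\omega_{D(x)}$ lies in the convex hull of $W\kappa$. Hence so does its whole orbit.
\end{proof}

\subsection{Cell filtrations over the integers}

Let $C_w=\sum_{g\le w}P_{g,w}(1)\,g$ be the Kazhdan--Lusztig basis of $\ZZ W$ at $q=1$. In this subsection, put $D(w)=\{i:ws_i>w\}$. We need three facts from \cite{KL}.
\begin{itemize}
\item We have $C_ws_i=C_w$ for $i\notin D(w)$.
\item For $u\in W$, the product $uC_w$ is a $\ZZ$-linear combination of the $C_g$ with $g\le_Lw$.
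\item If $g\le_Lw$, then $D(g)\subseteq D(w)$.
\end{itemize}
In particular, $D$ takes a constant value $D(\Gamma)$ on each left cell $\Gamma$. The module $[\Gamma]$ is the subquotient of $\ZZ W$ with basis $\{C_w:w\in\Gamma\}$.

\begin{proof}[Proof of Theorem \ref{thm:cells}]
Let $\lambda\in P^+$. If $c=\sum c_gg\in\ZZ W$ is fixed by right multiplication by $W_\lambda$, put
$$c[\lambda]=\sum_{g\in W/W_\lambda}c_g\,e^{g\lambda}.$$
This is an isomorphism of left $W$-modules from the lattice of such $c$ onto the span of the $e^{g\lambda}$.

The $C_w$ with $D(w)\subseteq\supp(\lambda)$ lie in this lattice and span a direct summand of $\ZZ W$. There are $|W/W_\lambda|$ of them, one for the longest element of each coset. So they form a basis of the lattice. Consequently, the elements $C_w[\mu+\omega_{D(w)}]$, for $w\in W$ and $\mu\in P^+$, form a $\ZZ$-basis of $\ZZ[P]$.

Put $G_w=C_w[\omega_{D(w)}]$. By \eqref{eq:lead} and its $W$-translates,
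\begin{equation}\label{eq:celltri}
m_\mu G_w\in C_w[\mu+\omega_{D(w)}]+\mathrm{span}_\ZZ\{C_g[\kappa]:\kappa<\mu+\omega_{D(w)}\}.
\end{equation}
Thus $\{G_w\}$ is a basis of $\ZZ[P]$ over $\ZZ[P]^W$.

Let $\hgt(\lambda)$ be the sum of the coefficients of $\lambda$ in the simple roots. It is positive on nonzero dominant weights. List the left cells as $\Gamma_1,\Gamma_2,\dots$, so that $\hgt(\omega_{D(\Gamma_j)})$ weakly increases and the list refines $\le_L$. The third fact above makes this possible. Let $M_j$ be the $\ZZ[P]^W$-span of the $G_w$ with $w\in\Gamma_1\cup\dots\cup\Gamma_j$.

Take $w\in\Gamma_j$ and $u\in W$. Write $D=D(w)$ and $uC_w=\sum_{g\le_Lw}n_gC_g$. Then
$$uG_w=\sum_{g\le_Lw}n_g\,C_g[\omega_D].$$
If $D(g)=D$, then $C_g[\omega_D]=G_g$, and this lies in $M_{j-1}$ unless $g\in\Gamma_j$.

If $D(g)\subsetneq D$, invert \eqref{eq:celltri}. This writes $C_g[\omega_D]$ as a $\ZZ$-linear combination of $m_{\omega_D-\omega_{D(g)}}G_g$ and of terms $m_\nu G_h$ with $\nu+\omega_{D(h)}<\omega_D$. Both $\omega_{D(g)}$ and these $\omega_{D(h)}$ have height less than $\hgt(\omega_D)$. So $C_g[\omega_D]\in M_{j-1}$.

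We conclude that $uG_w\equiv\sum_{g\in\Gamma_j}n_gG_g$ modulo $M_{j-1}$. Hence every $M_j$ is $W$-stable, and $M_j/M_{j-1}\cong\ZZ[P]^W\otimes[\Gamma_j]$.
\end{proof}

\section{Higher Specht bases for $R_W$}\label{sec:R}

We move the basis of Theorem \ref{thm:K} to $R_W$ by the Chern character, and then select one homogeneous component of each element.

\subsection{From weights to polynomials}

Let $\Sym(V)$ act on polynomial functions on $V$ by differentiation. We use three classical facts \cite{Chevalley,SteinbergDiff}.
\begin{itemize}
\item The ring $R_W$ carries the regular representation.
\item The map $f\mapsto f(\partial)\Delta$ induces a bijection from $R_W$ onto the space of harmonic polynomials.
\item The ring of polynomial functions on $V$ is the tensor product of the harmonics and the invariants.
\end{itemize}
By the last fact, restriction maps the harmonics onto the functions on the orbit $W\rho$. Both spaces have dimension $|W|$, so restriction is bijective.

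\begin{lemma}\label{lem:ch}
The map $e^\lambda\mapsto\sum_k\lambda^k/k!$ induces an isomorphism of $W$-modules $K_W\to R_W$.
\end{lemma}

\begin{proof}
Elements of positive degree in $R_W$ are nilpotent, so the formula defines an equivariant ring homomorphism $\QQ[P]\to R_W$. Its image contains each $\lambda\in P$, since $\lambda$ is a polynomial in $\exp(\lambda)-1$. So the map is surjective.

The only invariants of $R_W$ are constants, so an invariant $f$ maps to $f(1)$. Thus the map factors through $K_W$. By Theorem \ref{thm:K}, $\dim K_W=\sum_E(\dim E)^2=|W|=\dim R_W$.
\end{proof}

\begin{lemma}\label{lem:ev}
The map $\ev:(R_W\otimes E)^W\to E$ given by $\Psi\mapsto(\Psi(\partial)\Delta)(\rho)$ is bijective.
\end{lemma}

\begin{proof}
The $E$-valued harmonic polynomial $h=\Psi(\partial)\Delta$ satisfies $h(wu)=\sgn(w)\,w\,h(u)$. If $h(\rho)=0$, then $h$ vanishes on $W\rho$. Hence $h=0$, and so $\Psi=0$. Both spaces have dimension $\dim E$.
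\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:R}]
For $k\ge0$, put
$$\Phi_x^{[k]}=\sum_{w\in W/W(D(x))}(w\omega_{D(x)})^k\otimes wv_x\in(R_W\otimes E)^W .$$
Taylor's formula gives
\begin{equation}\label{eq:Taylor}
p_x(t)=\sum_{k\ge0}\frac{t^k}{k!}\,\ev\big(\Phi_x^{[k]}\big).
\end{equation}
By Theorem \ref{thm:K}, the classes of the $\Phi_x$ form a basis of $(K_W\otimes E)^W$. By Lemma \ref{lem:ch}, the elements $\sum_k\Phi_x^{[k]}/k!$ form a basis of $(R_W\otimes E)^W$. By Lemma \ref{lem:ev} and \eqref{eq:Taylor}, the vectors $p_x(1)$ form a basis of $E$. Thus $\mathcal D_E(1,\dots,1)\ne0$.

The determinant is multilinear. So by \eqref{eq:Taylor}, the coefficient of $\prod_xt_x^{m(x)}$ in $\mathcal D_E$ is
$$\frac{1}{\prod_xm(x)!}\,\det\Big(\big\langle v_y^*,\ev\big(\Phi_x^{[m(x)]}\big)\big\rangle\Big)_{x,y}.$$
By Lemma \ref{lem:ev}, it is nonzero exactly when $\{\Phi_x^{[m(x)]}\}_x$ is a basis of $(R_W\otimes E)^W$.

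Finally, the contraction \eqref{eq:isotypic}, with $R_W$ in place of $\QQ[P]$, is an isomorphism of graded $W$-modules. It sends $\Phi_x^{[m(x)]}\otimes v_y^*$ to $H_y^x$. Since $E\cong E^*$, the formula for the graded multiplicity follows.
\end{proof}

The proof also shows that the monomials of $\mathcal D_E$ describe \emph{all} choices of degrees for which the $H_y^x$ give a basis of the $E$-isotypic component. If homogeneity is not required, no choice is needed.

\begin{corollary}
The polynomials
$$u\longmapsto\sum_{w\in W/W(D(x))}\langle v_y^*,wv_x\rangle\,\Delta\big(u+w\omega_{D(x)}\big)$$
form a basis of the harmonics. For fixed $E$ and $x$, they span a copy of $E\otimes\sgn$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:ch} to $\BBB_W$, and then apply $f\mapsto f(\partial)\Delta$. The operator $\exp(\lambda)(\partial)$ is translation by $\lambda$, and $\Delta$ transforms by the sign character.
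\end{proof}

\subsection{Examples and a consequence for invariants}

\begin{example}
Let $W=S_3$ and $E=V$. Write $\varepsilon_1,\varepsilon_2,\varepsilon_3$ for the elements of the orbit of $\omega_1=\varepsilon_1$. They sum to zero, and $\omega_2=-\varepsilon_3$. Then
\begin{align*}
p_1(t)&=(1+t)(2+t)\,\varepsilon_1+2(1-t^2)\,\varepsilon_2+(1-t)(2-t)\,\varepsilon_3
=3t(\varepsilon_1-\varepsilon_3)-3t^2\varepsilon_2,\\
p_2(t)&=-p_1(-t)=3t(\varepsilon_1-\varepsilon_3)+3t^2\varepsilon_2 .
\end{align*}
So $\mathcal D_V$ is a nonzero multiple of $t_1t_2^2+t_1^2t_2$. Its two monomials give the statistics $\sum_{i\in D(x)}i$ and $\sum_{i\in D(x)}(3-i)$, which are the major index and cocharge.
\end{example}

\begin{example}\label{ex:B2}
In type $B_2$, two linear characters have descent sets $\{1\}$ and $\{2\}$, and both occur in degree $2$. The reflection representation has the same two descent sets, but it occurs in degrees $1$ and $3$. So $m(x)$ cannot be a function of $D(x)$.
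\end{example}

\begin{corollary}
The degrees of the basic invariants of a Weyl group can be listed as $d_1,\dots,d_r$ so that the power sums $f_i=\sum_{\lambda\in W\omega_i}\lambda^{d_i}$ generate $\Sym(V)^W$.
\end{corollary}

\begin{proof}
We may assume that $W$ is irreducible. Apply Theorem \ref{thm:R} to the descent basis of $V$ in Example \ref{ex:reflection}. The differentials of basic invariants freely generate $(\Sym(V)\otimes V)^W$. So the numbers $d_i=m(i)+1$ are the degrees of $W$.

We have $df_i=d_i\sum_{\lambda\in W\omega_i}\lambda^{m(i)}\otimes\lambda$. These elements are homogeneous and descend to a basis of $(R_W\otimes V)^W$, so they form a free basis of $(\Sym(V)\otimes V)^W$. Hence the Jacobian of the $f_i$ is nonzero. Algebraically independent invariants whose degrees are those of $W$ generate the invariant ring.
\end{proof}

\begin{remark}
If every weight $\omega_{D(x)}$ is replaced by the regular weight $\rho$, the argument for Theorem \ref{thm:R} no longer needs Theorem \ref{thm:K}. It then applies to noncrystallographic groups as well, because the $\exp(w\rho)$ always form a basis of $R_W$. The content of Theorem \ref{thm:R} is that the minimal weights $\omega_{D(x)}$ suffice. We do not know whether they suffice for $H_3$ and $H_4$.
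\end{remark}

\section{Higher Specht bases for $R_{W,J,k}$}\label{sec:Rk}

Now let $W$ be any finite Coxeter group. Its irreducible representations over $\RR$ are absolutely irreducible and self-dual. Define $\Phi_{x,\lambda}\in(A_W\otimes E)^W$ as in Section \ref{sec:K}, with $z$ in place of $e$. In the face ring, the lower terms of \eqref{eq:triangular} disappear.

\begin{lemma}\label{lem:face}
We have $\theta_i\Phi_{x,\lambda}=\Phi_{x,\lambda+\omega_i}$. Consequently, the elements $F_y^x\,\theta_1^{c_1}\cdots\theta_r^{c_r}$ form an $\NN^r$-homogeneous higher Specht basis of $A_W$.
\end{lemma}

\begin{proof}
Both sides are invariant, so it suffices to compare coefficients at a dominant $\kappa$. Suppose $z^\nu z^{\lambda'}=z^\kappa$ with $\nu\in W\omega_i$ and $\lambda'\in W\lambda$. Then $\nu$ and $\lambda'$ lie in a common closed chamber. So $\nu=u\omega_i$ and $\lambda'=u\lambda$ for some $u\in W$.

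Since $\kappa=u(\omega_i+\lambda)$ is dominant, we get $\kappa=\omega_i+\lambda$ and $u\in W_\kappa$. This stabilizer fixes both $\omega_i$ and $\lambda$. So the only contribution comes from $\nu=\omega_i$ and $\lambda'=\lambda$, and it equals $v_x$. This proves the identity.

The first claim of Lemma \ref{lem:basis} holds for $A_W$, with the same proof. The second statement therefore follows from the contraction \eqref{eq:isotypic} for $A_W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Rk}]
The basis element $F_y^x\theta_1^{c_1}\cdots\theta_r^{c_r}$ of Lemma \ref{lem:face} has degree $(c_1,\dots,c_r)+\mathbf 1_{D(x)}$, where $\mathbf 1_{D(x)}$ is the indicator vector of $D(x)$.

The first family of generators of the ideal spans a sum of homogeneous components of $A_W$, and this sum is already an ideal. It is spanned by the basis elements whose degree has total greater than $k$ or has support not contained in $J$. The ideal $\theta_iA_W$ is spanned by the basis elements with $c_i>0$. So the whole ideal is spanned by a union of blocks of the basis. The remaining blocks are exactly those listed in the theorem.

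For the module structure, fix $x$ with $D(x)\subseteq J$ and $\des(x)\le k$. The number of permitted tuples $(i_1,\dots,i_{p-k})$ is
$$\binom{p-\des(x)}{k-\des(x)}=\#\{I:D(x)\subseteq I\subseteq J,\ |I|=k\}.$$
By \eqref{eq:fixed}, the multiplicity of $E$ in $R_{W,J,k}$ is therefore
$$\sum_{I\subseteq J,\ |I|=k}\dim E^{W(I)} .$$
The faces of type $I$ form the $W$-set $W/W(I)$. By Frobenius reciprocity, this sum is also the multiplicity of $E$ in the permutation representation of the theorem.
\end{proof}

\begin{example}
Let $W=S_n$, and give a vertex of type $i$ the degree $i$. For $J=[n-1]$, Theorem \ref{thm:Rk} shows that the graded Frobenius character of $R_{W,J,k-1}$ is
$$\sum_{S\in\SYT(n)}q^{\maj(S)}\binom{n-\des(S)-1}{n-k}_q s_{\mathrm{shape}(S)} .$$
This is the graded Frobenius character of $R_{n,k}$ \cite[Cor.~6.13]{HRS}.
\end{example}

\end{document}
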